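# A direct proof of the Dutkay–Jorgensen dichotomy for Markov representations of Cuntz algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Jorgensen showed that two quasi-stationary Markov measures are either equivalent or mutually singular, and that the associated representations of the Cuntz algebra are accordingly equivalent or disjoint. We derive this theorem, with an explicit criterion, by inserting two test functions into one identity between finite sums. The proof uses no ergodicity, irreducibility, martingale convergence or Lebesgue decomposition. We also give short proofs of their accompanying results.

## 1. Statements

Fix $N\ge2$. Let $X=\{0,\dots,N-1\}^{\mathbb N}$ and let $\sigma$ be the left shift. For a finite word $w$ and $B\subset X$, put $wB=\{wx:x\in B\}$ and $[w]=wX$. A positive probability vector $\lambda$ and stochastic matrices $P_1,P_2,\dots$ with positive entries define the Markov measure
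$$\mu[w_1\dots w_n]=\lambda(w_1)P_1(w_1,w_2)\cdots P_{n-1}(w_{n-1},w_n).$$
Dutkay and Jorgensen [DJ15] call $\mu$ *quasi-stationary* if $\lambda P_1=\lambda$ and
$$\sum_n\left|\frac{P_n(x_n,x_{n+1})}{P_{n+1}(x_n,x_{n+1})}-1\right|<\infty\qquad\text{for every }x\in X. \tag{1}$$
We need less. Writing $\|\cdot\|$ for the Euclidean norm of a matrix, call $\mu$ *admissible* if
$$\inf_{n,i,j}P_n(i,j)>0\qquad\text{and}\qquad\sum_n\|P_{n+1}-P_n\|^2<\infty .$$

Quasi-stationary measures are admissible. Indeed, (1) for the words $ijij\dots$ and $jiji\dots$ gives $\sum_n|P_n(i,j)/P_{n+1}(i,j)-1|<\infty$. Hence the telescoping product $P_1(i,j)/P_n(i,j)$ is bounded, and $\sum_n|P_n(i,j)-P_{n+1}(i,j)|<\infty$.

Let $r_j$ be the density of the measure $B\mapsto\mu(jB)$ with respect to $\mu$. The representation $\pi_\mu$ of the Cuntz algebra $\mathcal O_N$ on $L^2(\mu)$ is given by
$$(S_jf)(ix)=\delta_{ij}\,r_j(x)^{-1/2}f(x). \tag{2}$$
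Section 4 verifies that this is well defined for admissible $\mu$, and that it is the representation of [DJ15] for quasi-stationary $\mu$. Two representations are *disjoint* if they have no nonzero bounded intertwiner.

**Theorem 1 (main theorem).** *Let $\mu,\nu$ be admissible Markov measures, with transition matrices $P_n,Q_n$.*

- **Convergent case.** *If $\sum_n\|P_n-Q_n\|^2<\infty$, then $\mu\sim\nu$, and $\pi_\mu,\pi_\nu$ are unitarily equivalent.*
- **Divergent case.** *If $\sum_n\|P_n-Q_n\|^2=\infty$, then $\mu\perp\nu$, and $\pi_\mu,\pi_\nu$ are disjoint.*

To state the accompanying results of [DJ15], put
$$Z_n(x)=\frac{\nu[x_1\dots x_n]}{\mu[x_1\dots x_n]},\qquad Z_\infty=\limsup_n Z_n,\qquad d_n(i)=1-\sum_j\sqrt{P_n(i,j)Q_n(i,j)}.$$

**Theorem 2 (complements).** *Let $\mu,\nu$ be as in Theorem 1.*

1. *The shift is ergodic for $\mu$, and $\pi_\mu$ is irreducible.*
2. *In the convergent case, $\sum_n d_n(x_n)<\infty$ for every $x$. In the divergent case, this series diverges $\mu$-a.e. and $\nu$-a.e.*
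3. *In the convergent case, $0<Z_\infty<\infty$ a.e. for both measures. In the divergent case, $Z_\infty=0$ $\mu$-a.e. and $Z_\infty=\infty$ $\nu$-a.e.*

## 2. Earlier proofs and what is new

**The original proof.** In [DJ15] the representations are constructed using the Engelbert–Shiryaev theorem [ES]. Ergodicity is then derived from a convergence theorem for products of stochastic matrices; this step has a gap, described in Section 6. The structure theory of monic representations [DJ14, 2.10–2.13] and Schur's lemma give irreducibility and then the dichotomy. The criteria come from [ES] and the Kabanov–Liptser–Shiryaev (KLS) theorem [Sh, p. 528].

**The best known alternatives.**

- Dichotomies for Markov measures go back to Lodkin [Lo] and LePage–Mandrekar [LM]. As described in [AR, §§1, 4], they combine a tail zero–one law with the martingale form of the Lebesgue decomposition.
- Kosloff [Ko, §3] gives a short proof of the relevant zero–one law, using martingale convergence. Substituting it into [DJ15] gives the shortest earlier route to the bare dichotomy that I know.
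- Avraham-Re'em [AR, Theorem B] proves the square-summability criterion for a wider class of measures. He applies the KLS theorem and then determines the almost sure behaviour of $\sum d_n(x_n)$ through three further lemmas.

Thus Theorems 1 and 2 can be assembled from the literature, and I do not claim the statements as new.

**What is new** is the direct proof of Theorem 1 in Sections 3 and 4. We integrate $d_n(x_n)$ against $\sqrt{Z_n}$ *before* summing over $n$. The resulting sum telescopes, so no random series has to be analysed. The same calculation constructs the representations and bounds their intertwiners.

| Step | Earlier routes | Here |
|---|---|---|
| Dichotomy for measures | Zero–one law, or KLS and almost sure divergence | Identity (4) |
| Criterion | KLS theorem | The same identity |
| Existence of $\pi_\mu$ | [ES] or KLS | The same identity |
| Dichotomy for representations | Structure theory of [DJ14] | Explicit unitary and inequality (7) |

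Beyond basic integration and Hilbert space theory, we use two facts about $X$. Cylinder indicators span a dense subspace of $L^2$. An equality or inequality between finite measures extends from cylinders to Borel sets, by the monotone class theorem.

**Borrowed ideas.** Hellinger sums and the Cauchy sequence $\sqrt{Z_n}$ are Kakutani's tools for product measures [Ka]. Recursions for Hellinger sums of Markov chains are also classical [Kz]. The unitary in Section 4 and the passage from ergodicity to irreducibility are as in [DJ14]. The ergodicity proof in Section 5 is the Knopp-type argument used in [Ko], with its martingale step removed.

## 3. The measures

**Proposition.** *Let $\mu,\nu$ be Markov measures whose transition probabilities are all at least $c>0$, and put*
$$H_n=\sum_{|w|=n}\sqrt{\mu[w]\,\nu[w]}.$$
*If $\sum\|P_n-Q_n\|^2<\infty$, then $\mu\sim\nu$ and $Z_n\to d\nu/d\mu$ in $L^1(\mu)$. Otherwise $H_n\to0$ and $\mu\perp\nu$.*

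*Proof.* We have $d_k(i)=\frac12\sum_j\big(\sqrt{P_k(i,j)}-\sqrt{Q_k(i,j)}\big)^2\ge0$. Put $D_k=\sum_i d_k(i)$. Since $4c\le(\sqrt p+\sqrt q)^2\le4$ for $p,q\in[c,1]$,
$$8c\,D_k\le\|P_k-Q_k\|^2\le 8D_k. \tag{3}$$

The functions $\xi_k=\sqrt{Z_k}$ are positive unit vectors in $L^2(\mu)$, and $\int\xi_k\,d\mu=H_k$. They satisfy
$$\xi_{k+1}(x)=\xi_k(x)\sqrt{Q_k(x_k,x_{k+1})/P_k(x_k,x_{k+1})}.$$
If $f$ depends only on $x_1,\dots,x_k$, summing over the letter $x_{k+1}$ therefore gives
$$\boxed{\ \int f\,(\xi_k-\xi_{k+1})\,d\mu=\int f\,\xi_k\,d_k(x_k)\,d\mu.\ } \tag{4}$$

**If $\sum D_k<\infty$, take $f=\xi_n$.** For $k\ge n$, the right side of (4) is at most $D_k\langle\xi_n,\xi_k\rangle\le D_k$. Summing over $n\le k<m$ gives
$$\tfrac12\|\xi_n-\xi_m\|_2^2=1-\langle\xi_n,\xi_m\rangle\le\sum_{k\ge n}D_k .$$
So $\xi_n$ converges in $L^2(\mu)$ to some $\xi$, and $Z_n\to\xi^2$ in $L^1(\mu)$. Since $\int_{[w]}Z_n\,d\mu=\nu[w]$ for $n\ge|w|$, we get $\nu=\xi^2\mu$. By symmetry $\mu\ll\nu$ as well.

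**If $\sum D_k=\infty$, take $f=1$.** For $k\ge2$, (4) reads
$$H_k-H_{k+1}=\sum_i d_k(i)\sum_{|w|=k-1}\sqrt{\mu[wi]\,\nu[wi]}\ \ge\ c\,D_k\,H_{k-1}. \tag{5}$$
Thus $H_k$ decreases and $\sum_{k\ge2} D_kH_{k-1}\le1/c$. This forces $H_k\to0$.

Finally, the sets $E_n=\{Z_n>1\}$ satisfy
$$\mu(E_n)+\nu(X\setminus E_n)=\sum_{|w|=n}\min(\mu[w],\nu[w])\le H_n .$$
Take $E=\limsup E_n$ along a subsequence on which $H_n$ is summable. By the first Borel–Cantelli lemma, $\mu(E)=0$ and $\nu(E)=1$. ∎

## 4. The representations: proof of Theorem 1

**Construction.** Let $\mu$ be admissible. The measure $B\mapsto\mu(jB)/\lambda(j)$ is Markov, with initial vector $P_1(j,\cdot)$ and matrices $P_2,P_3,\dots$. By the Proposition it is equivalent to $\mu$. So $r_j$ exists, is positive a.e., and is the $L^1$ limit of $\mu[jx_1\dots x_n]/\mu[x_1\dots x_n]$. Under (1) these quotients also converge pointwise, giving
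$$r_j(x)=\frac{\lambda(j)P_1(j,x_1)}{\lambda(x_1)}\prod_{n\ge1}\frac{P_{n+1}(x_n,x_{n+1})}{P_n(x_n,x_{n+1})}.$$
Then (2) is exactly the formula of [DJ15].

By the definition and positivity of $r_j$, the operator $S_j$ is an isometry onto the functions supported in $[j]$. Hence the Cuntz relations $S_i^*S_j=\delta_{ij}I$ and $\sum_jS_jS_j^*=I$ hold. Write $S_w=S_{w_1}\cdots S_{w_n}$. From $S_j(1_Bf)=1_{jB}S_jf$, induction shows that $S_wS_w^*$ is multiplication by $1_{[w]}$.

**Convergent case.** The Proposition gives $\nu=h\mu$ with $h>0$. So $Uf=\sqrt h\,f$ is a unitary from $L^2(\nu)$ onto $L^2(\mu)$. Since $\nu(jB)=\int_Bh(jx)\,r_j^\mu(x)\,d\mu(x)$, we have
$$r_j^\nu(x)=h(jx)\,r_j^\mu(x)/h(x).$$
Substituting this in (2) gives $US_j^\nu=S_j^\mu U$.

**Divergent case.** The Proposition gives $\mu\perp\nu$ and $H_n\to0$. Let $W:L^2(\mu)\to L^2(\nu)$ intertwine the representations, and put $g=W1$. Since $W$ intertwines the projections $S_wS_w^*$,
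$$W1_{[w]}=1_{[w]}\,g. \tag{6}$$
By the Cauchy–Schwarz inequality on each cylinder,
$$\int|g|\,d\nu\le\sum_{|w|=n}\sqrt{\nu[w]}\;\|W1_{[w]}\|_2\le\|W\|_{\rm op}\,H_n\longrightarrow0. \tag{7}$$
So $g=0$. By (6), $W$ vanishes on all cylinder indicators, hence $W=0$. ∎

This completes the proof of the main theorem.

## 5. Proof of Theorem 2

Let $c>0$ be a lower bound for all entries of the $P_n$ and $Q_n$.

**Part 1.** Let $v,w$ be words of length $n$, and let $B=[u]$ be a cylinder. The product formulas for $\mu(wB)/\mu[w]$ and $\mu(vB)/\mu[v]$ differ only in their first factors, $P_n(w_n,u_1)$ and $P_n(v_n,u_1)$. Hence $\mu(wB)\mu[v]\ge c\,\mu[w]\mu(vB)$. Summing over $v$ gives
$$\mu([w]\cap\sigma^{-n}B)\ge c\,\mu[w]\,\mu(\sigma^{-n}B),$$
and this extends to all Borel sets $B$.

Suppose that $E=\sigma^{-n}E$ modulo $\mu$ for every $n$. Then $\mu(A\cap E)\ge c\,\mu(A)\mu(E)$ for all cylinders $A$, hence for all Borel sets $A$. Taking $A=X\setminus E$ gives $\mu(E)\in\{0,1\}$. In particular, the shift is ergodic.

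Now let $W$ be a projection commuting with $\pi_\mu$, and put $g=W1$. By (6) and density, $Wf=gf$ for all $f\in L^2(\mu)$; pass to a.e. convergent subsequences to see this. Then $g=Wg=g^2$, so $g=1_E$ for some $E$. For every word $w$,
$$1_E\,S_w1=WS_w1=S_w1_E=1_{wE}\,S_w1 .$$
As $S_w1>0$ a.e. on $[w]$, we get $E\cap[w]=wE$ modulo $\mu$. Taking the union over $|w|=n$ gives $E=\sigma^{-n}E$ modulo $\mu$. So $W$ is $0$ or $I$.

**Part 2.** In the convergent case, $\sum d_n(x_n)\le\sum D_n<\infty$ by (3).

In the divergent case, put $R_n(x)=\prod_{k\le n}(1-d_k(x_k))$. All factors lie in $(0,1]$. Summing over the last letter gives
$$\int R_{n+1}\,d\mu\le(1-cD_{n+1})\int R_n\,d\mu .$$
Hence $R_n$ decreases to $0$ $\mu$-a.e., which means that $\sum d_n(x_n)=\infty$ $\mu$-a.e. The same argument applies to $\nu$.

**Part 3.** Fix $t>0$ and $n$, and let $G=\{\sup_{k\ge n}Z_k>t\}$. For $|w|=n$, split $G\cap[w]$ according to the first $k\ge n$ with $Z_k>t$. This writes it as a disjoint union of cylinders $[v]$ with $\mu[v]<\nu[v]/t$. Therefore
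$$\mu(G)\le\sum_{|w|=n}\min\big(\mu[w],\ \nu[w]/t\big)\le H_n/\sqrt t .$$
So $(Z_k)$ is always bounded $\mu$-a.e., and in the divergent case $Z_k\to0$ $\mu$-a.e. Exchanging the measures, $(1/Z_k)$ is always bounded $\nu$-a.e., and in the divergent case $Z_k\to\infty$ $\nu$-a.e. In the convergent case $\mu\sim\nu$, so both sequences are bounded a.e. for both measures. ∎

## 6. Comparison with the statements of [DJ15]

Numbering follows the arXiv text.

- **Theorem 3.8** (ergodicity and irreducibility) is contained in Theorem 2(1).
- **Theorem 4.1** (the dichotomy) is contained in Theorem 1.
- **Proposition 4.2** lists four conditions for equivalence and four for singularity. They concern the representations, the measures, $Z_\infty$, and $\sum d_n(x_n)$. By Theorems 1 and 2, the first four hold and the last four fail in the convergent case. The reverse happens in the divergent case.
- **Corollary 4.3** asserts equivalence when $\sum\|P_n-Q_n\|<\infty$. This lies within the convergent case.
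- **Theorem 4.4** concerns the stationary Markov measure $\mu_\infty$ with matrix $P_\infty=\lim P_n$. It asserts $\mu\sim\mu_\infty$ and $\pi_\mu\cong\pi_{\mu_\infty}$ when $\sum k\|P_{k+1}-P_k\|<\infty$. Theorem 1 gives this even with $\sqrt k$ in place of $k$, because the triangle inequality in $\ell^2$ yields
$$\Big(\sum_n\|P_n-P_\infty\|^2\Big)^{1/2}\le\sum_k\sqrt k\,\|P_{k+1}-P_k\|.$$

**Remark (a gap in the original argument).** The arXiv text derives ergodicity from its Lemma 3.9. That lemma claims $\mu(\sigma^{-k}E\cap F)\to\mu_\infty(E)\mu(F)$ for all Borel sets $E,F$. The claim holds for cylinders but fails in general.

Take $N=2$ and $\lambda=(\frac34,\frac14)$, and let both rows of $P_n$ equal
$$\Big(\tfrac12+\tfrac1{4\sqrt n},\ \tfrac12-\tfrac1{4\sqrt n}\Big).$$
The entries are monotone in $n$ and at least $\frac14$, so $\mu$ is quasi-stationary. Since $\|P_n-P_\infty\|^2=1/(4n)$, Theorem 1 gives a set $E$ with $\mu(E)=0$ and $\mu_\infty(E)=1$. Now $\mu(\sigma^{-1}E)=\sum_j\int_Er_j\,d\mu=0$, and inductively $\mu(\sigma^{-k}E)=0$ for all $k$. This contradicts the claim for $F=X$. The proofs above do not use that lemma, so the theorems that depended on it remain true.
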